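\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{maintheo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\md}{\operatorname{mod}}
\begin{document}

\title[Flows with Faithful Connes--Takesaki Modules]{A Short Proof of the Classification of Flows on AFD Factors with Faithful Connes--Takesaki Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada proved that a flow on an approximately finite dimensional (AFD) factor has the Rohlin property if its Connes--Takesaki module is faithful, and deduced that the module classifies such flows. We give a short proof of this theorem. The main step shows that, for a centrally ergodic action of an abelian group, the existence of central approximate eigenunitaries passes from the subgroup which fixes the center to the whole group. It is proved by choosing one partition of unity at random, and it replaces the Rohlin towers, the cross sections and the case analysis of the original proof.
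\end{abstract}

\maketitle

\section{Introduction}

The work of Connes \cite{C2} and Haagerup \cite{H} shows that the approximately finite dimensional (AFD) factor of type $\mathrm{II}_\infty$ carries only one flow which scales the trace at a given nonzero rate. On a general factor, the role of the scaling rate is played by the Connes--Takesaki module. In 2013, Shimada \cite{S} extended this uniqueness theorem to all AFD factors as follows.

\begin{maintheo}
\textup{(Theorem \ref{main})} Two flows on an AFD factor with faithful Connes--Takesaki modules are strongly cocycle conjugate if and only if their modules are equal. They are cocycle conjugate if and only if their modules are conjugate by an automorphism of the flow of weights.
\end{maintheo}

The purpose of this paper is to give a simpler proof. Masuda--Tomatsu \cite{MT} classified the flows with the Rohlin property, a condition which goes back to Kishimoto \cite{Ksm} and Kawamuro \cite{Kwm}. So the whole problem is to verify this property for a flow $\alpha$ with faithful module.

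We first recall how Shimada does this. The dual action and the canonical extension of $\alpha$ form an action of $\R^2$ on the continuous core. Let $H$ be the kernel of its restriction to the center. He treats the cases $H\cong 0$, $\mathbf{Z}$, $\mathbf{Z}^2$ and $\R$ by separate constructions. These use the Rohlin lemma for non-singular actions of $\R^d$ (Feldman \cite{F}, Feldman--Lind \cite{FL}), measures on cross sections, and iterated direct integral decompositions with measurable identifications of the fibers.

We keep his action of $\R^2$ and replace all four constructions by Theorem \ref{extension}, which says that central approximate eigenunitaries for $H$ yield ones for the whole group. This theorem holds on any von Neumann algebra with separable predual, and its proof does not depend on the form of $H$. The idea is as follows. If $u$ is an approximate eigenunitary of $H$, then its twisted orbit $g\mapsto\overline{\chi(g)}\beta_g(u)$ is an exactly equivariant function which is almost $H$-periodic. Such a function is close to one of the form $g\mapsto\sum_j\beta_g(e_j)b_j$, with central projections $e_j$ and unitaries $b_j$. We average each $\beta_g(e_j)$ over a F\o lner set, and round the averages to central projections $q_j$ at random. For some outcome, $\sum_jq_jb_j$ is the required unitary. No Rohlin lemma for the center is needed. Only one disintegration remains, for the subgroup $H$, and it does not move the fibers.

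Several ideas are borrowed. The passage from the core back to the factor (Lemma \ref{descent}) uses a commutator computation from Section 4 of Shimada \cite{S}, although we avoid his reduction to an invariant dominant weight. Twisted orbits are familiar from the Shapiro type arguments of Ocneanu \cite{O} and Masuda--Tomatsu \cite{MT}. The rounding procedure (Lemma \ref{darts}) is the correlated sampling of Kleinberg--Tardos \cite{KT} and Holenstein \cite{Ho}; see also Broder \cite{B}. In another direction, Houdayer--Marrakchi \cite{HM} have recently proved the Rohlin property for outer flows with full Connes spectrum on the AFD factor of type $\mathrm{II}_1$, by means of a bicentralizer theory. We do not use their work.

The deep results on which we rely are collected in Section \ref{prelim}, and they come from the same classification theory as in the original proof. In particular, we assume the theorem of Connes and Haagerup, which is itself the type $\mathrm{II}_\infty$ case of the main theorem. No result of \cite{S} is assumed.

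\section{Preliminaries}
\label{prelim}

Von Neumann algebras other than ultraproducts have separable preduals. Groups are second countable, locally compact and abelian, and actions are continuous. We write $R_0$ and $R_{0,1}$ for the AFD factors of type $\mathrm{II}_1$ and $\mathrm{II}_\infty$.

For $x\in N$ and $\phi\in N_*$, put $(x\phi)(y)=\phi(yx)$, $(\phi x)(y)=\phi(xy)$ and $[x,\phi]=x\phi-\phi x$. A bounded sequence $\{x_n\}$ is \emph{centralizing} if $\|[x_n,\phi]\|\to0$ for all $\phi\in N_*$. We freely use the following standard facts on bounded sequences, in which $\varphi$ is a faithful normal state.

\medskip
(a) We have $x_n\to0$ strongly if and only if $\|x_n\varphi\|\to0$. We have $x_n\to0$ strongly* if and only if $\{x_n\}$ is centralizing and $x_n\to0$ strongly.

(b) If $\{x_n\}$ is centralizing, then so is its image under an automorphism, and $x_na-ax_n\to0$ strongly* for every $a\in N$.

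(c) A sequence $\{u_n\}$ of unitaries is centralizing if and only if $\|u_n\xi-\xi u_n\|\to0$ for every $\xi$ in the standard Hilbert space $L^2N$. This is a consequence of the Powers--St\o rmer inequality.

\subsection{Connes--Takesaki module}
\label{module}
Let $M$ be a factor with a faithful normal state $\varphi$. Its core $N=M\rtimes_{\sigma^\varphi}\R$ is the subalgebra of $M\otimes B(L^2\R)$ generated by the operators
\[ (\pi(x)\xi)(r)=\sigma^\varphi_{-r}(x)\xi(r),\qquad(\lambda_s\xi)(r)=\xi(r-s). \]
It has a faithful normal semifinite trace $\tau$ with $\tau\circ\theta_s=e^{-s}\tau$, where $\theta$ is the dual action. The flow $\theta$ is ergodic on the center $C$ of $N$, and $N$ is injective if $M$ is AFD. Takesaki duality (Section X.2 of Takesaki \cite{T}) identifies the inclusion $N\subset N\rtimes_\theta\R$ with $N\subset M\otimes B(L^2\R)$.

An automorphism $\alpha$ of $M$ has the canonical extension $\tilde\alpha\in\Aut(N)$ given by
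\[ \tilde\alpha(\pi(x))=\pi(\alpha(x)),\qquad\tilde\alpha(\lambda_s)=\pi([D\varphi\circ\alpha^{-1}:D\varphi]_s)\lambda_s. \]
It preserves $\tau$ and commutes with $\theta$, and $\alpha\mapsto\tilde\alpha$ is a continuous homomorphism (Propositions 12.1 and 12.2 of Haagerup--St\o rmer \cite{HS}). Define a unitary $w\in M\otimes L^\infty(\R)$ by $w(r)=[D\varphi:D\varphi\circ\alpha^{-1}]_{-r}$. Checking on the generators with the cocycle identity, we obtain
\begin{equation}
\label{spatial}
\tilde\alpha=\Ad w\circ(\alpha\otimes\id)|_N.
\end{equation}

The \emph{Connes--Takesaki module} \cite{CT} is $\md(\alpha)=\tilde\alpha|_C$. It belongs to the group $\Aut_\theta(C)$ of automorphisms of $C$ which commute with $\theta$. A flow $\alpha$ has \emph{faithful} module if $\md(\alpha_t)\neq\id$ for all $t\neq0$.

\begin{theo}
\label{kernel}
\textup{(Theorem 1 of Kawahigashi--Sutherland--Takesaki \cite{KST}, Corollary 1.3 of Sutherland--Takesaki \cite{ST}; see Connes \cite{C1} for type $\mathrm{II}_\infty$)} For an AFD factor $M$ of type $\mathrm{II}_\infty$ or $\mathrm{III}$, the homomorphism $\md:\Aut(M)\to\Aut_\theta(C)$ is surjective, and its kernel is the group $\overline{\mathrm{Int}}(M)$ of approximately inner automorphisms.
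\end{theo}

On a factor of type $\mathrm{I}$ or $\mathrm{II}_1$, all modules are trivial. Thus a flow on an AFD factor has faithful module exactly when $\alpha_t\notin\overline{\mathrm{Int}}(M)$ for all $t\ne0$.

\subsection{Rohlin flows}
Two actions $\alpha^1,\alpha^2$ on $M$ are \emph{cocycle conjugate} if $\Ad w_g\circ\alpha^2_g=\sigma\circ\alpha^1_g\circ\sigma^{-1}$ for an $\alpha^2$-cocycle $w$ and some $\sigma\in\Aut(M)$. They are \emph{strongly cocycle conjugate} if one can take $\sigma\in\overline{\mathrm{Int}}(M)$.

Fix a free ultrafilter $\omega$ on $\mathbf{N}$. Let $M_\omega$ be the algebra of bounded sequences which are centralizing along $\omega$, modulo those which tend to $0$ strongly* along $\omega$. For a flow $\alpha$, the subalgebra $M_{\omega,\alpha}$ consists of the classes of sequences $\{x_n\}$ with the following property: for each strong* neighborhood $V$ of $0$ there is $\delta>0$ such that
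\[ \{n\mid\alpha_t(x_n)-x_n\in V\text{ for all }|t|<\delta\}\in\omega. \]

\begin{defi}
\textup{(Definition 4.1 of Masuda--Tomatsu \cite{MT})} A flow $\alpha$ on $M$ has the Rohlin property if, for every $p\in\R$, some unitary $v\in M_{\omega,\alpha}$ satisfies $\alpha_t(v)=e^{-ipt}v$ for all $t\in\R$.
\end{defi}

\begin{theo}
\label{MT}
\textup{(Theorem 5.14 of Masuda--Tomatsu \cite{MT})} Two Rohlin flows $\alpha^1,\alpha^2$ on $M$ are strongly cocycle conjugate if $\alpha^1_t\circ\alpha^2_{-t}\in\overline{\mathrm{Int}}(M)$ for all $t\in\R$.
\end{theo}

\subsection{Trace-scaling actions}
We need the following classical uniqueness theorem.

\begin{theo}
\label{unique}
\textup{(Connes, Haagerup, Ocneanu)} Let $H$ be $\R$ or a countable discrete abelian group, and let $s:H\to\R$ be an injective continuous homomorphism. Any two actions $\gamma$ of $H$ on $R_{0,1}$ which satisfy $\Tr\circ\gamma_h=e^{-s(h)}\Tr$ for all $h\in H$ are cocycle conjugate.
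\end{theo}

For $H=\R$, this is the uniqueness of the AFD factor of type $\mathrm{III}_1$ \cite{C2}, \cite{H}, read through Takesaki duality. For countable $H$, the actions are outer and have the same module, so the classification of actions on $R_{0,1}$ in Chapter 2 of Ocneanu \cite{O} applies.

\section{Main Results}

Here is the precise form of the main theorem.

\begin{theo}
\label{main}
\textup{(Shimada \cite{S})} Let $\alpha^1$ and $\alpha^2$ be flows on an AFD factor $M$ with faithful Connes--Takesaki modules.

\textup{(1)} They are strongly cocycle conjugate if and only if $\md(\alpha^1_t)=\md(\alpha^2_t)$ for all $t\in\R$.

\textup{(2)} They are cocycle conjugate if and only if there is $\rho\in\Aut_\theta(C)$ such that $\md(\alpha^2_t)=\rho\circ\md(\alpha^1_t)\circ\rho^{-1}$ for all $t\in\R$.
\end{theo}

It is a consequence of the next theorem.

\begin{theo}
\label{Rohlin}
\textup{(Shimada \cite{S})} If a flow on an AFD factor has faithful Connes--Takesaki module, then it is a Rohlin flow.
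\end{theo}

\begin{proof}[Proof of Theorem \ref{Rohlin} $\Rightarrow$ Theorem \ref{main}]
The factor $M$ is of type $\mathrm{II}_\infty$ or $\mathrm{III}$, so Theorem \ref{kernel} applies. Both conditions are necessary, because $\md$ is a homomorphism which is trivial on $\overline{\mathrm{Int}}(M)$. If the modules are equal, then $\alpha^1_t\circ\alpha^2_{-t}\in\overline{\mathrm{Int}}(M)$, and Theorems \ref{Rohlin} and \ref{MT} give (1). For (2), choose $\sigma\in\Aut(M)$ with $\md(\sigma)=\rho$ and apply (1) to $\sigma\circ\alpha^1\circ\sigma^{-1}$ and $\alpha^2$.
\end{proof}

To prove Theorem \ref{Rohlin}, we work with ordinary sequences and require convergence only at each single group element.

\begin{defi}
Let $\beta$ be an action of $G$ on a von Neumann algebra $N$, and let $\chi$ be a character of $G$. A $\chi$-sequence for $\beta$ is a centralizing sequence $\{u_n\}$ of unitaries of $N$ such that $\beta_g(u_n)-\chi(g)u_n\to0$ strongly for each $g\in G$.
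\end{defi}

By (a) and (b), the convergence is then strong*, and the existence of a $\chi$-sequence is invariant under cocycle conjugacy. The new ingredient of our proof is the following theorem.

\begin{theo}
\label{extension}
Let $\beta$ be an action of $G$ on a von Neumann algebra $N$ which is ergodic on the center $C$. Put $H=\{g\in G\mid\beta_g|_C=\id\}$, and let $\chi$ be a character of $G$. If $\beta|_H$ has a $\chi|_H$-sequence, then $\beta$ has a $\chi$-sequence.
\end{theo}

\section{The Proof of Main Results}

We prove Theorem \ref{extension} first, and then apply it to the core. Both parts use a numerical criterion. Let $\beta$ be an action of $G$ on $N$ and $\chi$ a character of $G$. Fix a faithful normal state $\varphi$ on $N$, a dense sequence $\{\phi_l\}_{l\ge1}$ in the unit ball of $N_*$, and a probability measure $\nu$ on $G$ equivalent to the Haar measure. For $u\in U(N)$, put
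\[ c(u)=\sum_l2^{-l}\|[u,\phi_l]\|,\qquad D_\beta(u)=c(u)+\int_G\|(\beta_k(u)-\chi(k)u)\varphi\|\,d\nu(k). \]
These functions are strongly* continuous on $U(N)$.

\begin{lemm}
\label{defect}
If $\sum_nD_\beta(u_n)<\infty$, then $\{u_n\}$ is a $\chi$-sequence. A $\chi$-sequence exists if and only if $\inf D_\beta=0$.
\end{lemm}

\begin{proof}
If the sum is finite, then $\{u_n\}$ is centralizing, and the set of $k$ for which $\beta_k(u_n)-\chi(k)u_n\to0$ strongly is conull. This set is closed under addition, so it is all of $G$. Conversely, a $\chi$-sequence satisfies $D_\beta(u_n)\to0$ by dominated convergence.
\end{proof}

\subsection{From the kernel to the whole group}
\label{general}
In this subsection, $G$, $N$, $C$, $\beta$, $H$ and $\chi$ are as in Theorem \ref{extension}. A \emph{step unitary} is a function $B:G\to U(N)$ of the form
\begin{equation}
\label{step}
B(g)=\sum_{j=1}^d\beta_g(e_j)b_j,
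\end{equation}
where $e_1,\dots,e_d$ are projections of $C$ with sum $1$ and $b_1,\dots,b_d\in U(N)$.

\begin{lemm}
\label{approx}
Let $\{u_n\}$ be a $\chi|_H$-sequence for $\beta|_H$, and put $W_n(g)=\overline{\chi(g)}\beta_g(u_n)$. Then there are step unitaries $B_n$ such that $B_n(g)-W_n(g)\to0$ strongly* for almost every $g\in G$.
\end{lemm}

\begin{proof}
Let $X$ be the spectrum of a separable, unital, invariant and weakly dense $\mathrm{C}^*$-subalgebra of $C$ on which $\beta$ is norm continuous. Then $C=L^\infty(X,\mu)$ for a measure $\mu$ of full support, and $\beta_g(e)(x)=e(T_{-g}x)$ for a continuous action $T$ on $X$ with kernel $H$. Every $g\notin H$ has a compact neighborhood $K$ for which the set $\{x\mid x\notin T_Kx\}$ is nonempty. This set is open, and it is invariant because $G$ is abelian. By ergodicity it is conull. Countably many such $K$ cover $G\setminus H$, so $G/H$ acts freely on an invariant conull Borel set $X_0$.

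Thus the map $(g+H,x)\mapsto(x,T_{-g}x)$ is injective on $G/H\times X_0$. By the Lusin--Souslin theorem (Theorem 15.1 of Kechris \cite{K}), its two coordinates generate the Borel $\sigma$-algebra. Regard $L^\infty(G/H)\otimes N$ as the algebra of $H$-periodic functions from $G$ to $N$. We have shown that it is generated by the constant functions and the central elements $g\mapsto\beta_g(e)$, $e\in C$. In other words, the functions (\ref{step}) with arbitrary coefficients $b_j\in N$ form a dense $*$-subalgebra. Write a unitary of $L^\infty(G/H)\otimes N$ as $e^{ia}$ with $a$ self-adjoint, and approximate $a$ by the Kaplansky density theorem. Taking exponentials, we see that the step unitaries are strongly* dense in the unitary group.

Take a Borel map $r:G\to G$ which is constant on the cosets of $H$ and satisfies $h(g):=r(g)-g\in H$ (Theorem 12.17 of \cite{K}). For every $g$, we have
\[ W_n(r(g))-W_n(g)=\overline{\chi(g)}\,\beta_g\Bigl(\overline{\chi(h(g))}\,\beta_{h(g)}(u_n)-u_n\Bigr)\to0 \]
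strongly*. Since $W_n\circ r$ is $H$-periodic, we can choose a step unitary $B_n$ such that $Y_n=B_n-W_n\circ r$ satisfies
\[ \int_G\bigl(\|Y_n(g)\varphi\|+\|\varphi Y_n(g)\|\bigr)\,d\nu(g)<2^{-n}. \]
Then $Y_n(g)\to0$ strongly* for almost every $g$.
\end{proof}

Next, we recall correlated sampling. Let $\Delta$ be the set of probability vectors $m=(m_1,\dots,m_d)$.

\begin{lemm}
\label{darts}
\textup{(See Kleinberg--Tardos \cite{KT}, Holenstein \cite{Ho})} There is a random map $\iota:\Delta\to\{1,\dots,d\}$, jointly Borel in $m$ and the sample point, such that
\[ \mathbf{P}(\iota(m)=j)=m_j,\qquad\mathbf{P}(\iota(m)\neq\iota(m'))\leq\sum_j|m_j-m'_j|. \]
\end{lemm}

\begin{proof}
Take a sequence of independent uniformly distributed points of $\{1,\dots,d\}\times[0,1]$. Almost surely it is dense, and we discard the other outcomes. The set $S_m=\{(j,t)\mid t<m_j\}$ has total length $1$. Let $\iota(m)$ be the first coordinate of the first point which falls in $S_m$. That point is uniformly distributed on $S_m$, which gives the equality. If $\iota(m)\ne\iota(m')$, then the first point in $S_m\cup S_{m'}$ lies in $S_m\triangle S_{m'}$. This has probability $|S_m\triangle S_{m'}|/|S_m\cup S_{m'}|\le\sum_j|m_j-m_j'|$.
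\end{proof}

The following lemma turns a step unitary into a single unitary of $N$. For a function $f$ on $G$, we write $f_k(g)=f(g-k)$.

\begin{lemm}
\label{round}
For every step unitary $B$ and every probability density $f\in L^1(G)$, we have
\begin{align*}
\inf D_\beta\leq{}&\int_Gf(g)\,c(B(g))\,dg+2\int_G\|f_k-f\|_1\,d\nu(k)\\
&+\int_G\int_Gf(g)\,\bigl\|\bigl(\beta_k(B(g-k))-\chi(k)B(g)\bigr)\varphi\bigr\|\,dg\,d\nu(k).
\end{align*}
\end{lemm}

\begin{proof}
Write $B$ as in (\ref{step}), and put $m_j=\int_Gf(g)\beta_g(e_j)\,dg\in C$. These elements are positive with sum $1$, and
\begin{equation}
\label{folner}
\sum_j|\beta_k(m_j)-m_j|\leq\sum_j\int_G|f_k(g)-f(g)|\,\beta_g(e_j)\,dg=\|f_k-f\|_1.
\end{equation}
Regard $m=(m_1,\dots,m_d)$ as a Borel map from $X$ to $\Delta$, and let $q_j\in C$ be the indicator function of $\{x\mid\iota(m(x))=j\}$. Then $\{q_j\}$ is a random partition of unity, and
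\[ U=\sum_jq_jb_j \]
is a random unitary of $N$. We shall bound the expectation $\E D_\beta(U)$ by the right hand side of the lemma.

The projection $q_j$ is a Borel function of $m_1,\dots,m_d$, so $\beta_k(q_j)$ is the same function of $\beta_k(m_1),\dots,\beta_k(m_d)$. Put $z_k=\sum_jq_j\beta_k(q_j)$. Lemma \ref{darts}, Fubini's theorem and (\ref{folner}) give
\begin{equation}
\label{mean}
\E q_j=m_j,\qquad\E\varphi(1-z_k)\leq\|f_k-f\|_1.
\end{equation}
For any $\psi_1,\dots,\psi_d\in N_*$ and any partition of unity $\{a_j\}$ by central projections, we have $\|\sum_ja_j\psi_j\|=\sum_j|\psi_j|(a_j)$. Applying this to $\{q_j\}$ and to $\{\beta_g(e_j)\}$, we obtain
\begin{equation}
\label{key}
\E\Bigl\|\sum_jq_j\psi_j\Bigr\|=\sum_j|\psi_j|(m_j)=\int_Gf(g)\Bigl\|\sum_j\beta_g(e_j)\psi_j\Bigr\|\,dg.
\end{equation}

First take $\psi_j=[b_j,\phi_l]$ in (\ref{key}) and sum over $l$ with weights $2^{-l}$. This gives
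\[ \E c(U)=\int_Gf(g)\,c(B(g))\,dg. \]
Next, fix $k\in G$, put $U_k=\sum_jq_j\beta_k(b_j)$, and take $\psi_j=(\beta_k(b_j)-\chi(k)b_j)\varphi$. Since $\beta_k(B(g-k))=\sum_j\beta_g(e_j)\beta_k(b_j)$, this gives
\[ \E\|(U_k-\chi(k)U)\varphi\|=\int_Gf(g)\,\bigl\|\bigl(\beta_k(B(g-k))-\chi(k)B(g)\bigr)\varphi\bigr\|\,dg. \]
Finally, the unitaries $\beta_k(U)$ and $U_k$ agree on the central projection $z_k$. Hence by (\ref{mean}),
\[ \E\|(\beta_k(U)-U_k)\varphi\|\leq2\E\varphi(1-z_k)\leq2\|f_k-f\|_1. \]
Integrate the last two formulas over $k$ and add them to the formula for $\E c(U)$. The lemma follows, because $\inf D_\beta\le\E D_\beta(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Take $W_n$ and $B_n$ as in Lemma \ref{approx}. For all $g,k\in G$, the sequence $\{W_n(g)\}$ is centralizing and $\beta_k(W_n(g-k))=\chi(k)W_n(g)$. Therefore, for almost every $(g,k)$,
\[ c(B_n(g))\to0,\qquad\bigl\|\bigl(\beta_k(B_n(g-k))-\chi(k)B_n(g)\bigr)\varphi\bigr\|\to0. \]
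Fix a probability density $f$, apply Lemma \ref{round} to $B_n$, and let $n\to\infty$. By dominated convergence,
\[ \inf D_\beta\leq2\int_G\|f_k-f\|_1\,d\nu(k). \]
Since $G$ is amenable, the right hand side can be made arbitrarily small. (For $G=\R^2$, take the normalized indicator function of a large square.) Now apply Lemma \ref{defect}.
\end{proof}

\subsection{The action on the core}
Let $\alpha$ be a flow with faithful module on an AFD factor $M$. We return to the notation of Subsection \ref{module}, and define an action of $\R^2$ on the core $N$ by
\[ \beta_{(s,t)}=\theta_s\circ\tilde\alpha_t. \]
It is ergodic on $C$, because $\theta$ is. Let $H$ be the kernel of its restriction to $C$.

\begin{lemm}
\label{fiber}
For every character $\chi$ of $H$, the action $\beta|_H$ has a $\chi$-sequence.
\end{lemm}

\begin{proof}
If $H=0$, take $u_n=1$. So assume $H\neq0$. Let $s(h)$ be the first coordinate of $h\in H$, so that $\tau\circ\beta_h=e^{-s(h)}\tau$. The faithfulness of $\md(\alpha)$ says precisely that $s$ is injective on $H$. A closed subgroup of $\R^2$ is discrete or contains a line, and in the second case the injectivity of $s$ forces $H$ to equal that line. Thus Theorem \ref{unique} applies to $H$ and $s$.

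\textbf{Step 1.} We show that every action $\gamma$ of $H$ on $R_{0,1}$ with $\Tr\circ\gamma_h=e^{-s(h)}\Tr$ has a $\chi$-sequence. On $R_0=\bigotimes_{n\geq1}M_n(\mathbf{C})$, consider the action
\[ \kappa_h=\bigotimes_{n\geq1}\Ad\operatorname{diag}\bigl(\chi(h),\chi(h)^2,\dots,\chi(h)^n\bigr). \]
The cyclic shift $a_n=e_{1,n}+\sum_{j<n}e_{j+1,j}$ in the $n$-th factor satisfies $\|\kappa_h(a_n)-\chi(h)a_n\|_2\leq2/\sqrt n$. Hence $\{1\otimes a_n\}$ is a $\chi$-sequence for $\gamma\otimes\kappa$. Since $R_{0,1}\otimes R_0\cong R_{0,1}$ and $\kappa$ preserves the trace, Theorem \ref{unique} shows that $\gamma$ is cocycle conjugate to $\gamma\otimes\kappa$.

\textbf{Step 2.} An automorphism which fixes the center pointwise preserves the trace on the summands of type $\mathrm{I}$ and $\mathrm{II}_1$. As $H\neq0$, the injective algebra $N$ must be of type $\mathrm{II}_\infty$, so $N\cong L^\infty(X,\mu)\otimes R_{0,1}$ by Connes \cite{C1}. Since $\beta|_H$ fixes the center, it disintegrates (Section X.3 of Takesaki \cite{T}). That is, there are actions $\beta^x$ of $H$ on $R_{0,1}$, Borel in $x$, with $\beta_h(a)(x)=\beta^x_h(a(x))$. The trace $\tau$ disintegrates into multiples of $\Tr$. After removing a null set, we therefore have $\Tr\circ\beta^x_h=e^{-s(h)}\Tr$ for all $x$ and all $h$ in a countable dense subset of $H$, and then for all $h$ by continuity.

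Define the functions $D_{\beta^x}$ on $U(R_{0,1})$ using the same $\varphi$, $\{\phi_l\}$ and $\nu$ for all $x$. Fix a strongly* dense sequence in $U(R_{0,1})$, and let $u_n(x)$ be its first term $u$ with $D_{\beta^x}(u)<2^{-n}$. Such a term exists by Step 1 and Lemma \ref{defect}, and $x\mapsto u_n(x)$ is Borel. By Lemma \ref{defect} again, $\{u_n(x)\}$ is a $\chi$-sequence for each $\beta^x$. Since $N_*=L^1(X,(R_{0,1})_*)$, dominated convergence shows that $\{u_n\}\subset U(N)$ is a $\chi$-sequence for $\beta|_H$.
\end{proof}

It remains to go back from $N$ to $M$.

\begin{lemm}
\label{descent}
Let $p\in\R$ and $\chi(s,t)=e^{-ipt}$. If $\beta$ has a $\chi$-sequence $\{u_n\}$, then there is a unitary $v\in M_{\omega,\alpha}$ with $\alpha_t(v)=e^{-ipt}v$ for all $t\in\R$.
\end{lemm}

\begin{proof}
The standard Hilbert space of $N\rtimes_\theta\R$ is $L^2(\R,L^2N)$, on which $x\in N$ acts by $(x\zeta)(s)=\theta_{-s}(x)\zeta(s)$ and $(\zeta x)(s)=\zeta(s)x$ (Section X.1 of \cite{T}). Since $\theta_{-s}(u_n)-u_n\to0$ strongly and $\{u_n\}$ is centralizing in $N$, fact (c) and dominated convergence give
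\[ \|u_n\zeta-\zeta u_n\|^2=\int_\R\|\theta_{-s}(u_n)\zeta(s)-\zeta(s)u_n\|^2\,ds\to0. \]
So $\{u_n\}$ is centralizing in $N\rtimes_\theta\R=M\otimes B(L^2\R)$. By (\ref{spatial}) and (b), we get
\[ (\alpha_t\otimes\id)(u_n)-e^{-ipt}u_n\to0 \]
strongly* for each $t$.

Take matrix units $\{e_{jk}\}$ of $B(L^2\R)$, and define contractions $y_n\in M$ by $y_n\otimes e_{11}=e_{11}u_ne_{11}$. The sequence $\{y_n\}$ is centralizing in $M$, as one sees by testing $u_n$ against product functionals. By (b),
\[ (y_n\otimes1-u_n)e_{jj}=(e_{j1}u_n-u_ne_{j1})e_{1j}\to0 \]
strongly for each $j$, and the same holds for $u_n^*$. Thus $y_n\otimes1-u_n\to0$ strongly*. It follows that $\{y_n\}$ represents a unitary $v\in M_\omega$, and that $\alpha_t(y_n)-e^{-ipt}y_n\to0$ strongly* for each $t$. In particular, $\alpha_t(v)=e^{-ipt}v$.

Finally, put $v_n=\int_0^1e^{ipr}\alpha_r(y_n)\,dr$. By dominated convergence, $v_n-y_n\to0$ strongly*, so $\{v_n\}$ also represents $v$. Since $\|\alpha_t(v_n)-v_n\|\leq(2+|p|)|t|$ for all $n$ and $t$, we have $v\in M_{\omega,\alpha}$.
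\end{proof}

\begin{proof}[Proof of Theorem \ref{Rohlin}]
Let $p\in\R$ and $\chi(s,t)=e^{-ipt}$. By Lemma \ref{fiber}, $\beta|_H$ has a $\chi|_H$-sequence. By Theorem \ref{extension}, $\beta$ has a $\chi$-sequence. Lemma \ref{descent} then gives the required unitary.
\end{proof}

\section{Remarks and Examples}

\begin{exam}
When $H=0$, the hypothesis of Theorem \ref{extension} holds with $u_n=1$. Taking $N$ abelian, we see that every faithful ergodic non-singular action of $G$ has a $\chi$-sequence for every character $\chi$. For $G=\R$, compare Theorem 6.21 of Masuda--Tomatsu \cite{MT}. For $G=\R^2$, this is the case which Shimada \cite{S} derives from Feldman's Rohlin lemma.
\end{exam}

\begin{rema}
The same proof gives the Rohlin property for an action of any second countable locally compact abelian group $A$ on an AFD factor with faithful module. This extension is stated in Example 15 of Shimada \cite{S2}. Indeed, take $G=\R\times A$. Faithfulness again says that $H$ maps injectively into $\R$, so $H$ has no nontrivial compact subgroup and contains no copy of $\R^2$. By the structure theorem for locally compact abelian groups, $H$ is discrete or is the product of $\R$ and a discrete group. In the second case, injectivity forces $H\cong\R$. Hence the proof of Lemma \ref{fiber} applies. In Lemma \ref{descent}, one averages over a compact neighborhood of $0$ in $A$ instead of over $[0,1]$.
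\end{rema}

\end{document}
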